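# Exact minimax constants, boundary rates and adaptation for binomial mixing densities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee and Kennedy determined, up to constant factors, the minimax risk for estimating a Hölder binomial mixing density at an interior point, with known smoothness. We strengthen their theorem in three ways. We find the exact asymptotic risk, constant included, whenever it tends to zero more slowly than the direct-observation rate. We find the finite-sample rate uniformly over the closed interval, for arbitrary trial counts. We also determine the optimal rate when the smoothness is unknown.

## 1. Introduction and results

We observe independent $X_1,\dots,X_n$, where
$$X_i\mid Q_i\sim \operatorname{Bin}(t_i,Q_i),\qquad Q_i\overset{\rm iid}{\sim}p,$$
and the integers $t_i\ge1$ are known. The *homogeneous* case is $t_i\equiv t$.

Write $s=r+\alpha$, with $r\ge0$ an integer and $0<\alpha\le1$. For a $C^r$ function on an interval, let
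$$[f]_s=\sup_{x\ne y}\frac{|f^{(r)}(x)-f^{(r)}(y)|}{|x-y|^\alpha},\qquad \|f\|_{C^s}=\sum_{j=0}^r\|f^{(j)}\|_\infty+[f]_s .$$
Fix $L,p_{\max}>1$. As in [LK], $\mathcal H^s$ is the class of densities on $[0,1]$ with $\|p\|_{C^s}\le L$ and $\|p\|_\infty\le p_{\max}$. For $u\in[0,1]$ put
$$R_s(\hat p)=\sup_{p\in\mathcal H^s}\mathbb E_p|\hat p-p(u)|,\qquad \mathcal R_s=\inf_{\hat p}R_s(\hat p).$$

### 1.1 Previous results

The best known result is due to Lee and Kennedy [LK]. For $u$ bounded away from $0$ and $1$, and for large $n$ and $t$, they prove
$$\mathcal R_s\asymp\begin{cases}t^{-s},&t\le\log n,\\ \big[t\{1+\log(n/t^{s+1/2})\}\big]^{-s/2},&\log n<t<n^{2/(2s+1)},\\ n^{-s/(2s+1)},&t\ge n^{2/(2s+1)}.\end{cases}\tag{1}$$
For heterogeneous trials they give the interior rate in terms of
$$I_k=\sum_{i=1}^n\lambda_{t_i,k},\qquad \lambda_{t,k}=\prod_{j=0}^{k-1}\frac{(t-j)_+}{t+j+2}.$$
Their upper and lower bounds differ by unspecified constants, which depend on the distance to the boundary. They leave adaptation to unknown $s$ open.

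Earlier, Lee, Baćak and Kennedy [LBK] gave upper bounds for kernel estimators, including a Lepski bandwidth rule, without lower bounds. Rates in Wasserstein distance without smoothness are in [TKV, VKVK]. Exact constants for additive deconvolution of supersmooth densities are in [BT].

### 1.2 The exact risk

Throughout, for real $m\ge1$,
$$v=\sqrt{u(1-u)},\qquad h_m=\frac vm+\frac1{m^2}.$$
For integers $m\ge1$, let $D_s(m)=h_m^{2s+1}I_m$.

Let $\mathcal B$ be the space of real Schwartz functions whose Fourier transform has compact support in $(-1,1)$. Define
$$A_s=\sup\Big\{f(0):\ [f]_s\le1\text{ on }\mathbb R,\ \int fk=0\text{ for all }k\in\mathcal B\Big\},$$
and, for $\tau\ge0$,
$$a_s(\tau)=\sup\Big\{f(\tau):\ [f]_s\le1\text{ on }[0,\infty),\ \int_0^\infty f(x)k(2\sqrt x)\,dx=0\text{ for all even }k\in\mathcal B\Big\}.$$
Finally, let $H(x)=(1+x)\log(1+x)+(1-x)\log(1-x)$. This is an increasing bijection from $[0,1]$ to $[0,\log4]$.

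**Theorem 1 (exact asymptotics).**

(a) *The numbers $A_s$ and $a_s(\tau)$ are finite and positive. The function $a_s$ is continuous, and $a_s(\tau)\sim A_s\tau^{s/2}$ as $\tau\to\infty$. For integer $s$, $A_s$ is the Favard constant*
$$A_s=\frac4\pi\sum_{j\ge0}\frac{(-1)^{j(s+1)}}{(2j+1)^{s+1}}.\tag{2}$$
*Thus $A_1=\pi/2$, $A_2=\pi^2/8$ and $A_3=\pi^3/24$.*

(b) *In the homogeneous case, let $(n,t,u)$ vary along any sequence with $t\to\infty$ and $\ell:=\log(nh_{\sqrt t}^{2s+1})\to\infty$. Put*
$$M=t\,H^{-1}\big(\min\{\ell/t,\log4\}\big).$$
*Then*
$$\mathcal R_s\sim(L-1)\,M^{-2s}a_s(M^2v^2).\tag{3}$$

(c) *For arbitrary trial counts, (3) holds for any $M\to\infty$ such that $D_s(\lfloor bM\rfloor)$ tends to $\infty$ for each $b\in(0,1)$ and to $0$ for each $b>1$.*

In particular, fix $u\in(0,1)$ and let $t\to\infty$ with $t=o(n^{2/(2s+1)})$. The first two lines of (1) then sharpen to
$$\boxed{\ \mathcal R_s\sim(L-1)A_s\left(\frac{\sqrt{u(1-u)}}{M}\right)^{s}\ }$$
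where
$$M\sim\begin{cases}t,&t/\log n\to c\le1/\log4,\\ tH^{-1}(1/c),&t/\log n\to c\in(1/\log4,\infty),\\ \sqrt{t\log(n/t^{s+1/2})},&t/\log n\to\infty.\end{cases}$$
So the first transition occurs precisely at $t\sim\log_4n$.

### 1.3 Rates at every point

Define the integers
$$m_s=\min\{m\ge1:D_s(m)\le1\},\qquad m_s^*=\min\{m\ge1:D_s(m)\le\log(em)\},$$
and the rates $\rho_s=h_{m_s}^s$ and $\rho_s^*=h_{m_s^*}^s$. Note that $\rho_s\le\rho_s^*$. In the homogeneous case put, for real $N\ge1$,
$$\Phi_s(N)=N^{-s/(2s+1)}+h_\mu^s,\qquad \mu=\min\Big\{t,\ \sqrt{t\log(e+Nh_{\sqrt t}^{2s+1})}\Big\}.$$

**Theorem 2.** *For all $n$, all $t_1,\dots,t_n$ and all $u\in[0,1]$, we have $\mathcal R_s\asymp\rho_s$. In the homogeneous case $\rho_s\asymp\Phi_s(n)$. The constants depend only on $s,L,p_{\max}$.*

For interior $u$ this recovers (1). At $u\in\{0,1\}$ it gives different rates and a different second transition:
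$$\mathcal R_s\asymp\begin{cases}t^{-2s},&t\le\log n,\\ \big[t\{1+\log(n/t^{2s+1})\}\big]^{-s},&\log n<t<n^{1/(2s+1)},\\ n^{-s/(2s+1)},&t\ge n^{1/(2s+1)}.\end{cases}$$

We have $h_{\sqrt t}/\log(e+e^\ell)\le h_\mu\le h_{\sqrt t}$ when $N=n$. Hence the hypotheses of Theorem 1(b) say exactly that $\mathcal R_s\to0$ and $n^{s/(2s+1)}\mathcal R_s\to\infty$. When $t$ is bounded, or the risk has the classical order $n^{-s/(2s+1)}$, we determine the rate but not the constant.

### 1.4 Unknown smoothness

**Theorem 3.** *Parts (a) and (b) hold for all $n$, all trial counts and all $u\in[0,1]$, with constants independent of these.*

(a) *Given $\bar s$ and $L$, a single estimator satisfies $R_s(\hat p)\le C(\bar s,L)\rho_s^*$ for every $s\in(0,\bar s]$.*

(b) *Let $s<s'$ and $\gamma>0$. There is $c>0$ such that every estimator satisfies*
$$\frac{R_s(\hat p)}{\rho_s^*}+\frac{R_{s'}(\hat p)}{(\rho_s^*)^{1+\gamma}}\ge c.\tag{4}$$
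*Moreover $\rho_{s'}^*\lesssim(\rho_s^*)^\omega$, where $\omega=\frac{s'(2s+1)}{s(2s'+1)}>1$. Hence, if $\rho_s^*\to0$, every estimator with $R_{s'}(\hat p)=O(\rho_{s'}^*)$ has $R_s(\hat p)\gtrsim\rho_s^*$.*

(c) *In the homogeneous case $\rho_s^*\asymp\Phi_s(n/\log(en))$. For fixed $u\in(0,1)$ and $n\to\infty$, adaptation is free, meaning $\rho_s^*\asymp\rho_s$, if and only if*
$$\liminf\frac{\log(n/t^{s+1/2})}{\log\log n}>1.$$

### 1.5 Methods and conventions

The main new step is Proposition 7. It constructs nearly optimal polynomial kernels and nearly least favourable perturbations, both with $L^2$ norms of the smallest possible order. This control is what allows $\ell$ to diverge arbitrarily slowly.

Lemma 4 repackages the Legendre–Hahn calculations of [LK]. The link between linear functional estimation and optimal recovery is due to Donoho and Liu [DL, Do]. The scale $h_m$ is familiar from the Nikol'skii–Timan theory of polynomial approximation. Theorem 3 uses Lepski's method [Le], the standard median-of-means device, and a constrained-risk argument in the style of Brown and Low [BL].

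By the symmetry $X_i\mapsto t_i-X_i$ we assume $u\le1/2$. We write $\Pi_m$ for the polynomials of degree at most $m$, and $\mathbb P_1,\mathbb E_1$ for the law and expectation when $p\equiv1$. The sequence $I_m$ is nonincreasing and eventually zero. We often use
$$m^{-2}\le h_m\le\frac3{2m},\qquad b^{-2}h_m\le h_{bm}\le b^{-1}h_m\quad(b\ge1),\tag{5}$$
$$[f]_s\le2\|f^{(r)}\|_\infty+\|f^{(r+1)}\|_\infty.\tag{6}$$

## 2. Preliminaries

### 2.1 Statistical reduction

Let $\phi_k$ be the orthonormal Legendre polynomials on $[0,1]$, and let $S_m$ be the orthogonal projection onto $\Pi_m$. Since $|\phi_k|\le\sqrt{2k+1}$, the kernel of $S_m$ is bounded by $(m+1)^2$.

**Lemma 4.** (a) *Let $K\in\Pi_m$, and let $G$ be a set of indices with $I_m(G):=\sum_{i\in G}\lambda_{t_i,m}>0$. Then $\int Kp$ has an unbiased estimator based on $(X_i)_{i\in G}$, with variance at most $\|p\|_\infty\|K\|_2^2/I_m(G)$.*

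(b) *If $p=1+g$ is a bounded density and $g\perp\Pi_m$, then $\mathbb E_1(d\mathbb P_p/d\mathbb P_1)^2\le\exp(I_m\|g\|_2^2)$.*

*Proof.* Put $T_tf(x)=(t+1)\int_0^1\binom txq^x(1-q)^{t-x}f(q)\,dq$. An observation $X$ with $t$ trials is uniform on $\{0,\dots,t\}$ under $\mathbb P_1$. Its likelihood ratio under $p$ is $T_tp(X)\le\|p\|_\infty$.

Derriennic's theorem [De, Theorem III.3] states that $\mathbb E[T_t\phi_k(X)\mid Q=q]=\lambda_{t,k}\phi_k(q)$ for $k\le t$. Also $T_t\phi_k=0$ for $k>t$. Integrating against $\phi_j$ gives
$$\mathbb E_1[T_t\phi_j(X)\,T_t\phi_k(X)]=\lambda_{t,k}\mathbf 1_{j=k}.$$

(a) Write $K=\sum_{k\le m}c_k\phi_k$. If $t_i\ge m$, then $\sum_kc_k\lambda_{t_i,k}^{-1}T_{t_i}\phi_k(X_i)$ has mean $\int Kp$ and second moment at most $\|p\|_\infty\|K\|_2^2/\lambda_{t_i,m}$. Average these variables with weights $\lambda_{t_i,m}/I_m(G)$.

(b) The expectation equals $\prod_i\big(1+\sum_{k>m}\lambda_{t_i,k}\langle g,\phi_k\rangle^2\big)$. ∎

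For $1\le k\le t$ we have $-\log\lambda_{t,k}=\sum_{j=1}^kH'(j/(t+1))$. As $H'$ is nonnegative and increasing,
$$(t+1)H\Big(\frac k{t+1}\Big)\le-\log\lambda_{t,k}\le(t+1)H\Big(\frac{k+1}{t+1}\Big).\tag{7}$$
The series $H(x)=\sum_{j\ge1}x^{2j}/(j(2j-1))$ shows that $H(x)/x^2$ increases from $1$ to $\log4$. In particular,
$$e^{-6k^2/t}\le\lambda_{t,k}\le e^{-k^2/(2t)}\qquad(1\le k\le t).\tag{8}$$
The upper bound also holds for $k>t$.

### 2.2 Localized polynomials

We use the coordinates
$$q=\sin^2(\theta/2),\qquad u=\sin^2(\theta_0/2),\qquad y=m(\theta-\theta_0),$$
with $\theta\in[0,\pi]$ and $\theta_0\in[0,\pi/2]$. Then $\sin\theta_0=2v$, and $\Pi_m$ corresponds to the even trigonometric polynomials of degree at most $m$. Taylor's formula gives
$$\Big|q-u-\frac{vy}m\Big|\le\frac{y^2}{4m^2},\qquad 1+\frac{|q-u|}{h_m}\le(1+|y|)^2.\tag{9}$$
We also have
$$\operatorname{dist}(\theta\pm\theta_0,2\pi\mathbb Z)\ge|\theta-\theta_0|,\qquad \operatorname{dist}(\theta+\theta_0,2\pi\mathbb Z)\ge\theta_0.\tag{10}$$

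**Lemma 5.** *Let $d\ge0$ and $m\ge4d+6$ be integers, and put $z=(q-u)/h_m$. There are $e_0,\dots,e_d\in\Pi_m$ with*
$$\int_0^1e_i(q)z^j\,dq=\mathbf 1_{i=j}\quad(0\le j\le d),\qquad |e_i(q)|\le C_d\,h_m^{-1}(1+|z|)^{-d-3}.$$
*Consequently, for every $s\le d+1$,*
$$\Big|\int e_0f-f(u)\Big|\le C_d[f]_sh_m^s,\qquad \|e_0\|_2^2\le C_d/h_m.\tag{11}$$

*Proof.* Put $N=2d+3$ and $k=\lfloor m/(2N)\rfloor$. Define
$$F(\theta)=\Big(\frac{\sin(k\theta/2)}{k\sin(\theta/2)}\Big)^{2N},\qquad W(q)=F(\theta-\theta_0)+F(\theta+\theta_0).$$
Then $W$ is a nonnegative polynomial in $q$ of degree at most $m/2$. By (9) and (10), $W\le C(1+|y|)^{-2N}\le C(1+|z|)^{-N}$.

Also $W\ge c$ for $\theta\in[\theta_0,\theta_0+1/m]$. The corresponding $q$-interval starts at $u$ and has length
$$v\sin(1/m)+\tfrac12\cos\theta_0\,(1-\cos(1/m))\ge ch_m,$$
because $2v+\cos\theta_0\ge1$.

Hence the matrix $\Gamma_{ij}=h_m^{-1}\int_0^1Wz^{i+j}dq$, $0\le i,j\le d$, has eigenvalues between two positive constants depending only on $d$. Take $e_i=h_m^{-1}W\sum_j(\Gamma^{-1})_{ij}z^j$. For (11), note that $f$ differs from its degree-$r$ Taylor polynomial at $u$ by at most $[f]_s|q-u|^s$. ∎

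## 3. The limiting extremal problems

We treat two cases together.

- *Bulk:* $\Omega=\mathbb R$, $x_0=0$, $\mathcal V=\mathcal B$ and $a=A_s$.
- *Edge:* $\Omega=[0,\infty)$, $x_0=\tau$, $\mathcal V=\{k(2\sqrt{\cdot}):k\in\mathcal B\text{ even}\}$ and $a=a_s(\tau)$.

In both cases the elements of $\mathcal V$ are smooth on $\Omega$, with rapidly decreasing derivatives. Call $f$ *admissible* if $[f]_s\le1$ on $\Omega$ and $f\perp\mathcal V$. Thus $a$ is the supremum of $f(x_0)$ over admissible $f$.

**Lemma 6.** *The number $a$ is finite. For every $\varepsilon>0$ the following hold.*

(a) *Some $\kappa\in\mathcal V$ satisfies $|\int_\Omega\kappa f-f(x_0)|\le(a+\varepsilon)[f]_s$ whenever $[f]_s<\infty$. In particular, $\int\kappa P=P(x_0)$ for $P\in\Pi_r$.*

(b) *There are $\eta>0$ and $\psi\in C^r(\Omega)$ such that $\psi,\dots,\psi^{(r)}$ decrease rapidly, $[\psi]_s\le1$, $\psi(x_0)>a-\varepsilon$, and, for all $|\xi|\le1+\eta$,*
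$$\int\psi(x)e^{i\xi x}dx=0\ \ \text{(bulk)},\qquad \int_0^\infty\psi(x)\cos(2\xi\sqrt x)\,dx=0\ \ \text{(edge)}.$$
*In the bulk, $\psi$ can be taken to be a Schwartz function.*

*Proof.* (a) The functionals $\kappa\mapsto\int\kappa(x)x^jdx$, $0\le j\le r$, are linearly independent on $\mathcal V$. To see this, let $P\ne0$ be a polynomial, and let $w\in\mathcal B$ be nonzero and even, with spectrum in $(-1/2,1/2)$. Then $\kappa=Pw^2$ in the bulk, or $\kappa=Pw(2\sqrt\cdot)^2$ at the edge, lies in $\mathcal V$ and has $\int\kappa P>0$. So the affine space
$$\mathcal K=\Big\{\kappa\in\mathcal V:\int\kappa P=P(x_0)\text{ for all }P\in\Pi_r\Big\}$$
is nonempty.

Let $\mathcal U$ be the set of $f$ with $[f]_s\le1$ and $f^{(j)}(x_0)=0$ for $j\le r$. Its elements satisfy $|f(x)|\le|x-x_0|^s$. Subtracting the Taylor polynomial from an admissible function therefore gives $a\le\int|\kappa(x)||x-x_0|^sdx<\infty$ for any $\kappa\in\mathcal K$.

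The set $\mathcal U$ is convex and symmetric. By Arzelà–Ascoli it is compact in $C^r_{\rm loc}$, and $f\mapsto\int\kappa f$ is continuous on it by dominated convergence. Sion's minimax theorem [Si] gives
$$\inf_{\kappa\in\mathcal K}\sup_{f\in\mathcal U}\int\kappa f=\sup_{f\in\mathcal U}\inf_{\kappa\in\mathcal K}\int\kappa f.$$
The infimum on the right is $-\infty$ unless $f$ annihilates every $\kappa\in\mathcal V$ that annihilates $\Pi_r$. In that case linear algebra gives $P\in\Pi_r$ with $P-f\perp\mathcal V$. Then $P-f$ is admissible, and the infimum equals $P(x_0)=(P-f)(x_0)\le a$. So the left side is at most $a$, which proves (a).

(b) Choose an admissible $f$ with $f(x_0)>a-\varepsilon$. Replace it by $b^{-s}f(b\,\cdot)$, with $b>1$ close to $1$. This preserves the seminorm and the strict inequality. The orthogonality now holds with $(-1,1)$ replaced by $(-1-2\eta,1+2\eta)$, for some $\eta>0$.

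We cut $f$ off slowly, on a logarithmic scale. Choose $w\in\mathcal V$, even in the bulk case, with $|w|\le w(0)=1$. Such a function is obtained from a nonnegative even bump on the Fourier side. Put
$$W(x)=\frac1J\sum_{i=J+1}^{2J}w(2^{-i}x).$$
Then $|W|\le1$, and $W(x_0)\to1$ as $J\to\infty$. For $1\le j\le r+1$,
$$|W^{(j)}(x)|\le\frac CJ\sum_{i\ge0}2^{-ij}(1+2^{-i}|x|)^{-j-1}\le\frac{C}J(1+|x|)^{-j}.$$
Also $|f^{(j)}(x)|\le C(1+|x|)^{s-j}$ for $j\le r$. Here and below, $C$ does not depend on $J$.

Let $|x|\le|y|$. Since $W(x)$ depends only on $|x|$, and $\log(1+z)\le z^\alpha/\alpha$ for $z\ge0$,
$$|(Wf^{(r)})(y)-(Wf^{(r)})(x)|\le|y-x|^\alpha+\frac CJ(1+|x|)^\alpha\log\frac{1+|y|}{1+|x|}\le\Big(1+\frac CJ\Big)|y-x|^\alpha.$$
By Leibniz's rule, the remainder $U=(Wf)^{(r)}-Wf^{(r)}$ satisfies $|U'(x)|\le CJ^{-1}(1+|x|)^{\alpha-1}$. Hence $|U(y)-U(x)|\le CJ^{-1}|y-x|^\alpha$. Altogether, $[Wf]_s\le1+C/J$.

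For large $J$, the function $\psi=Wf/(1+C/J)$ has all the required properties. The orthogonality holds because multiplication by $W$ widens the spectrum of a sine or cosine by at most $2^{-J/2}<\eta$. At the edge, the spectrum is taken in the variable $2\sqrt x$.

In the bulk, convolve $\psi$ with a smooth probability density of sufficiently small compact support. This preserves all the properties and gives a Schwartz function. ∎

## 4. Transfer to polynomials on $[0,1]$

**Proposition 7.** *Let $m\to\infty$ and let $u$ vary so that $m^2v^2\to\tau\in[0,\infty]$. Put*
$$(\delta,a)=(v/m,\,A_s)\ \text{ if }\tau=\infty,\qquad (\delta,a)=(m^{-2},\,a_s(\tau))\ \text{ if }\tau<\infty.$$
*For every $\varepsilon>0$ there is $C$ such that, eventually along the sequence:*

(a) *Some $K\in\Pi_m$ satisfies $\|K\|_2^2\le C/\delta$ and $|\int Kf-f(u)|\le(a+\varepsilon)\delta^s[f]_s$ for all $f\in C^r[0,1]$.*

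(b) *Some $g\perp\Pi_m$ satisfies*
$$g(u)\ge(a-\varepsilon)\delta^s,\qquad [g]_s\le1,\qquad \|g\|_2^2\le C\delta^{2s+1},\qquad \|g^{(j)}\|_\infty\le C\delta^{s-j}\quad(j\le r).$$

*Proof.* Take $\kappa$ and $\psi$ from Lemma 6 with $\varepsilon/2$, using the bulk case if $\tau=\infty$ and the edge case otherwise. The ratio $\delta/h_m$ has a positive finite limit. In the bulk $m\theta_0\to\infty$, and at the edge $m^2u\to\tau$. Put $x=(q-u)/\delta$.

In the bulk, $x$ is an increasing function of $y$, and (9) gives $|x-y|\le y^2/(4mv)$. So $x-y\to0$ uniformly on bounded sets of either variable.

For a Schwartz function $k$, define its periodization $k_m(\theta)=\sum_{l\in\mathbb Z}k(m(\theta+2\pi l))$. Its $j$th Fourier coefficient is $\hat k(j/m)/(2\pi m)$. For all $j$ and $N$,
$$|k_m^{(j)}(\theta)|\le C_{j,N}\,m^j\big(1+m\operatorname{dist}(\theta,2\pi\mathbb Z)\big)^{-N}.\tag{12}$$
On $[-\pi,\pi]$, the terms with $l\ne0$ contribute $O(m^{-N})$ to each derivative.

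**The kernel.** In the bulk, put
$$K_0(q)=\delta^{-1}\{\kappa_m(\theta-\theta_0)+\kappa_m(-\theta-\theta_0)\}.$$
At the edge, write $\kappa=k(2\sqrt\cdot)$ and put $K_0(q)=\delta^{-1}k_m(\theta)$. Both expressions are even trigonometric polynomials of degree at most $m$, so $K_0\in\Pi_m$.

Extend kernels by zero outside $[0,1]$, and extend $\kappa$ by zero outside $\Omega$. Then
$$\delta K_0(u+\delta x)\to\kappa(x_0+x)\ \text{ for a.e. }x,\qquad |\delta K_0(u+\delta x)|\le C_N(1+|x|)^{-N}.$$
In the bulk this follows from (9), (10) and (12). At the edge it follows from (12), since $m\theta\to2\sqrt{\tau+x}$ and $m\theta\ge2\sqrt{m^2u+x}$.

By dominated convergence,
$$c_j:=\int K_0(q)\Big(\frac{q-u}{h_m}\Big)^jdq-\mathbf 1_{j=0}\to0\qquad(0\le j\le r).$$
Put $K=K_0-\sum_{j\le r}c_je_j$, using Lemma 5 with $d=r$. Then $\int KP=P(u)$ for $P\in\Pi_r$, $\|K\|_2^2\le C/\delta$, and
$$\int|\delta K(u+\delta x)-\kappa(x_0+x)|\,|x|^s\,dx\to0.\tag{13}$$

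Now let $[f]_s\le1$. We may subtract from $f$ its Taylor polynomial at $u$. Extend $f$ to $\mathbb R$ by continuing $f^{(r)}$ as a constant on each side of $[0,1]$. Then $\tilde f(x)=\delta^{-s}f(u+\delta x)$ satisfies $[\tilde f]_s\le1$ and $|\tilde f(x)|\le|x|^s$. By (13) and Lemma 6(a), $\delta^{-s}|\int Kf|\le a+\varepsilon/2+o(1)$, uniformly in $f$. This proves (a).

For (b), it suffices to find $g_1\perp\Pi_m$ such that $F(x)=g_1(u+\delta x)$ satisfies, on its interval of definition,
$$F(0)\to\psi(x_0),\qquad [F]_s\le1+o(1),\qquad \|F\|_2+\sum_{j\le r}\|F^{(j)}\|_\infty=O(1).\tag{14}$$
We then take $g=\delta^sg_1/\max\{1,[F]_s\}$.

**The perturbation in the bulk.** Put
$$\zeta=\frac{\sin\theta}{\sin\theta_0},\qquad B=\psi_m(\theta-\theta_0)-\psi_m(-\theta-\theta_0),\qquad G(\theta)=\zeta^{2r+4}B,$$
and let $g_1(q)=G(\theta)$ for $\theta\in[0,\pi]$. The function $G$ is odd. All its frequencies exceed $(1+\eta)m-2r-4$ in absolute value, so eventually they exceed $m+1$. For $P\in\Pi_m$, therefore,
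$$\int_0^1g_1P\,dq=\frac14\int_{-\pi}^\pi G(\theta)P(\sin^2(\theta/2))\sin\theta\,d\theta=0.$$

Regard $\zeta$ and $B$ as functions of $y$. We have $\zeta(0)=1$, and every derivative of $\zeta$ of positive order is at most $1/(2mv)=o(1)$ in absolute value. By (10) and (12), every derivative of $B$ is $O((1+|y|)^{-N})$ for each $N$. It also converges locally uniformly to the corresponding derivative of $\psi$.

Since $dx/dy=\zeta$, induction gives
$$F^{(j)}=\Big(\frac1\zeta\frac d{dy}\Big)^j(\zeta^{2r+4}B)=\zeta^{2r+4-2j}\sum_{i\le j}P_{j,i}(\zeta,\zeta',\dots,\zeta^{(j)})\,B^{(i)},$$
with fixed polynomials $P_{j,i}$. For $j\le r+1$ the power of $\zeta$ is positive. So $F$ is $C^{r+1}$ up to the endpoints, and (9) gives $|F^{(j)}(x)|\le C_N(1+|x|)^{-N}$.

Moreover $F^{(j)}\to\psi^{(j)}$ locally uniformly, and the decay bound makes this convergence uniform. Applying (6) to $F-\psi$ proves (14).

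**The perturbation at the edge.** Put $g_0(q)=\psi(m^2q)$ and $g_1=g_0-S_mg_0$. We show that the projection is negligible.

Let $P\in\Pi_m$ with $|P|\le1$ on $[0,1]$, and put $\tilde P(\theta)=P(\sin^2(\theta/2))$. This is a cosine polynomial of degree at most $m$. Bernstein's inequality gives $|\tilde P'|\le m$, and Lemma 6(b) gives $\int_0^\infty\psi(z)\tilde P(2\sqrt z/m)\,dz=0$. Since $|\arcsin w-w|\le w^3$ on $[0,1]$,
$$m^2\Big|\int_0^1g_0P\Big|=\Big|\int_0^{m^2}\psi(z)\tilde P\Big(2\arcsin\frac{\sqrt z}m\Big)dz\Big|\le\frac2{m^2}\int_0^\infty|\psi(z)|z^{3/2}dz+\int_{m^2}^\infty|\psi|\le\frac C{m^2}.$$
Applying this to the kernel of $S_m$ gives $\|S_mg_0\|_\infty=O(m^{-2})$.

Markov's inequality, $\|P'\|_\infty\le2m^2\|P\|_\infty$, now shows that every $x$-derivative of $S_mg_0$ tends to zero uniformly. Together with (6) and $\|g_1\|_2\le\|g_0\|_2$, this proves (14). ∎

**Lemma 8.** *There is $c=c(s)>0$ such that, for all integers $m\ge1$ and all $u$, some $g\perp\Pi_m$ satisfies*
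$$\|g\|_{C^s}\le1,\qquad \|g\|_2^2\le h_m^{2s+1},\qquad g(u)\ge ch_m^s.$$

*Proof.* Otherwise the best constant $c$ tends to zero along some sequence of pairs $(m,u)$. Passing to a subsequence, either $mv\to\infty$ or $mv$ is bounded.

In the first case, a fixed multiple of the function in Proposition 7(b) gives a contradiction. Here $A_s>0$, because a positive multiple of $\cos x$ is admissible.

In the second case $h_m\asymp m^{-2}$. Fix a smooth $w$ supported in $[-1,1]$ with $0\le w\le w(0)=1$. Put $g_0(q)=w(4(m+1)^2(q-u))$ and $g_1=g_0-S_mg_0$. Then
$$\|S_mg_0\|_\infty\le(m+1)^2\|g_0\|_1\le\tfrac12.$$
So $g_1(u)\ge1/2$, while $\|g_1\|_2^2\le\|g_0\|_2^2\le m^{-2}$. Markov's inequality and (6), applied in the variable $m^2q$, give $\|g_1\|_{C^s}\le Cm^{2s}$. A fixed multiple of $m^{-2s}g_1$ gives a contradiction. ∎

## 5. Proof of Theorem 1

**Part (a).** Let $E_m(u)=\sup\{g(u):g\perp\Pi_m,\ [g]_s\le1\}$. For such $g$ and any $K\in\Pi_m$, we have $g(u)=g(u)-\int Kg$. So Proposition 7 shows that
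$$E_m(u)/\delta^s\to a\tag{15}$$
along every sequence to which it applies. Lemma 8 then gives $a>0$, and Lemma 6 gives $a<\infty$.

Let $\tau_j\to\tau\in[0,\infty]$, with each $\tau_j$ finite. By (15) we can choose $m_j\ge j$ and $u_j$ with
$$m_j^2u_j(1-u_j)=\tau_j,\qquad m_j^{2s}E_{m_j}(u_j)/a_s(\tau_j)\to1.$$
Now apply (15) to the sequence $(m_j,u_j)$. It gives $a_s(\tau_j)\to a_s(\tau)$ if $\tau<\infty$, and $a_s(\tau_j)\sim A_s\tau_j^{s/2}$ if $\tau=\infty$.

Let $s$ be an integer. By translation invariance, every admissible $f$ on $\mathbb R$ is bounded by $A_s$. It has no spectrum in $(-1,1)$, and $f^{(s-1)}$ is $1$-Lipschitz. The Bohr–Favard inequality on the line (see [Hö]) states that any such bounded function is at most the right side of (2) in absolute value. Equality is attained by the $s$-fold mean-zero periodic antiderivative of $\operatorname{sign}(\sin x)$, whose translates are admissible. This proves (2).

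**Part (c).** Put $\Lambda(m)=m^{-2s}a_s(m^2v^2)$. It suffices to prove (3) along subsequences on which $M^2v^2\to\tau\in[0,\infty]$. For fixed $b>0$, Proposition 7 applies to $m=\lfloor bM\rfloor$, and part (a) gives $a\delta^s\sim\Lambda(m)$.

Let $b<1$. Estimate $\int Kp$ by Lemma 4(a), with $K$ from Proposition 7(a). Every density on $[0,1]$ has $\|p\|_\infty\ge1$, so $[p]_s\le L-1$ on $\mathcal H^s$. The bias is therefore at most $(L-1)(a+\varepsilon)\delta^s$. The variance is $O(h_m^{2s}/D_s(m))=o(\delta^{2s})$. Letting $\varepsilon\downarrow0$ gives
$$\limsup\mathcal R_s/\Lambda(m)\le L-1.$$

Let $b>1$. With $g$ from Proposition 7(b), put $p_\pm=1\pm(1-\varepsilon)(L-1)g$. Since $\|g^{(j)}\|_\infty\to0$ for $j\le r$, both functions eventually lie in $\mathcal H^s$. Also $I_m\|g\|_2^2=O(D_s(m))\to0$. By Lemma 4(b), the total variation distance $\mathrm{TV}$ between $\mathbb P_{p_+}$ and $\mathbb P_{p_-}$ tends to zero.

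For any estimator, the sum of the risks at $p_+$ and $p_-$ is at least $|p_+(u)-p_-(u)|(1-\mathrm{TV})$. Hence
$$\mathcal R_s\ge(1-o(1))(1-\varepsilon)(L-1)(a-\varepsilon)\delta^s.$$
Letting $\varepsilon\downarrow0$ gives $\liminf\mathcal R_s/\Lambda(m)\ge L-1$.

Finally, $\Lambda(\lfloor bM\rfloor)/\Lambda(M)$ tends to $b^{-s}$ if $\tau=\infty$, and to $b^{-2s}a_s(b^2\tau)/a_s(\tau)$ otherwise. Letting $b\to1$ from both sides proves (3).

**Part (b).** We check the hypothesis of (c). Since $x^2\le H(x)\le x^2\log4$, eventually $\sqrt t\le M\le\sqrt{t\ell}$. For $m=\lfloor bM\rfloor$, (5) therefore gives
$$\log D_s(m)=\ell+O(\log\ell)+\log\lambda_{t,m}.$$
Put $b'=(1+b)/2$. Note that $tH(M/t)\le\ell$, with equality if $M<t$.

If $b<1$, then (7) and the monotonicity of $H(x)/x^2$ give, eventually,
$$-\log\lambda_{t,m}\le(t+1)H(b'M/t)\le(1+1/t)\,b'^2\ell.$$
So $D_s(m)\to\infty$.

If $b>1$ and $m>t$, then $D_s(m)=0$. If $b>1$ and $m\le t$, then eventually $M<t$, and (7) gives $-\log\lambda_{t,m}\ge tH(b'M/t)\ge b'^2\ell$. So $D_s(m)\to0$. ∎

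## 6. Proof of Theorem 2

**Upper bound.** If $m_s\le4r+6$, then $\rho_s\gtrsim1$ and the estimator $0$ suffices. Otherwise apply Lemma 4(a) to the kernel $e_0$ of Lemma 5, with $d=r$ and $m=m_s-1$. By (11) and $D_s(m)>1$, the risk is at most a constant times
$$h_m^s+(h_mI_m)^{-1/2}\le2h_m^s\le2\cdot4^s\rho_s.$$

**Lower bound.** For any $m\ge1$, take $g$ from Lemma 8. Let $p=1+\eta g$ with $0<\eta\le\min\{1,L-1,p_{\max}-1\}$. Then $p\in\mathcal H^s$ and $\Delta:=p(u)-1\ge c\eta h_m^s$.

Let $\mathcal A=\{|\hat p-1|\ge\Delta/2\}$. Cauchy–Schwarz and Lemma 4(b) give $\mathbb P_p(\mathcal A)^2\le\mathbb P_1(\mathcal A)e^{\eta^2D_s(m)}$. According to whether $\mathbb P_p(\mathcal A)\le1/2$ or not,
$$\mathbb E_p|\hat p-p(u)|\ge\frac\Delta4\qquad\text{or}\qquad \mathbb E_1|\hat p-1|\ge\frac\Delta8\,e^{-\eta^2D_s(m)}.\tag{16}$$
Taking $m=m_s$ gives $\mathcal R_s\gtrsim\rho_s$.

**The homogeneous formula.** For real $N\ge1$, let $m(N)$ be the least integer $m\ge1$ with $Nh_m^{2s+1}\lambda_{t,m}\le1$. We prove
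$$h_{m(N)}^s\asymp\Phi_s(N).\tag{17}$$
Let $\nu\ge1$ solve $Nh_\nu^{2s+1}=1$, and put $\ell_N=\log(e+Nh_{\sqrt t}^{2s+1})$. Then $\Phi_s(N)=h_\nu^s+h_\mu^s$, so it suffices to show $m(N)\asymp\min\{\nu,\mu\}$.

The defining inequality holds at $m=\lceil\nu\rceil$ and at $m=t+1$. By (8) it also holds at $m=\lceil\sqrt{2t\ell_N}\rceil$. Thus $m(N)\lesssim\min\{\nu,\mu\}$.

Conversely, let $1\le m\le c\min\{\nu,\mu\}$ with $c<1$. By (5),
$$Nh_m^{2s+1}\ge c^{-1}\max\{1,\ (e^{\ell_N}-e)\ell_N^{-2s-1}\}\ge c^{-1}c'e^{\ell_N/2},$$
where $c'=c'(s)>0$. By (8), $\lambda_{t,m}\ge e^{-6c^2\ell_N}$. For sufficiently small $c$ the product exceeds $1$, so $m(N)>c\min\{\nu,\mu\}$. This proves (17). Since $m_s=m(n)$, the theorem follows. ∎

## 7. Proof of Theorem 3

### Part (a)

Let $K_m$ be the kernel $e_0$ of Lemma 5 with $d=\lceil\bar s\rceil$. Put
$$k_m=\lceil16(\bar s+1)\log(em)\rceil,\qquad \sigma_m=\sqrt{\frac{\log(em)}{h_mI_m}}\in(0,\infty].$$
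The sequence $\sigma_m$ is nondecreasing. Fix a power of two $\underline m\ge4d+6$ such that $\frac23m\log(em)\ge2k_m$ for all $m\ge\underline m$. Let $\mathcal D$ be the finite set of powers of two $m\ge\underline m$ with $\sigma_m<1$.

*Estimators at each degree.* For $m\in\mathcal D$, (5) gives $I_m\ge2k_m$. Give observation $i$ the weight $\lambda_{t_i,m}\in[0,1]$. Form $k_m$ groups by placing each observation in turn in the currently lightest group. The final group weights differ by at most $1$, so each is at least $I_m/k_m-1\ge I_m/(2k_m)$.

In each group, estimate $\int K_mp$ by Lemma 4(a). By (11), these independent unbiased estimators have variance $O(\sigma_m^2)$. Let $Y_m$ be their median.

By Chebyshev's inequality, each group estimator is within two standard deviations of its mean with probability at least $3/4$. Hoeffding's inequality and (11) then give a constant $B=B(\bar s,L)$ such that
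$$\mathbb P_p\big(|Y_m-p(u)|>B(h_m^s+\sigma_m)\big)\le e^{-k_m/8}\le m^{-2\bar s-2}\tag{18}$$
for all $s\le\bar s$ and $p\in\mathcal H^s$.

*Selection.* Let $\hat m$ be the least $m\in\mathcal D$ such that
$$|Y_m-Y_{m'}|\le4^{\bar s+1}B\sigma_{m'}\quad\text{for all }m'\in\mathcal D\text{ with }m'>m.$$
Let $\hat p$ be $Y_{\hat m}$ truncated to $[0,L]$. If $\mathcal D$ is empty, put $\hat p=0$.

*Risk.* If $m_s^*\le\underline m$, then $\rho_s^*\ge\underline m^{-2\bar s}$ and there is nothing to prove. Otherwise let $j$ be the largest power of two strictly below $m_s^*$. The definition of $m_s^*$ and (5) give
$$\sigma_j<h_j^s\le\min\{1,4^{\bar s}\rho_s^*\},$$
so $j\in\mathcal D$. Every $m\in\mathcal D$ with $m>j$ satisfies $m\ge m_s^*$, and hence $h_m^s\le\rho_s^*\le\sigma_m$.

By (18), outside an event of probability at most $2j^{-2\bar s-2}\le2h_j^s$, we have
$$|Y_j-p(u)|\le2B\,4^{\bar s}\rho_s^*,\qquad |Y_m-p(u)|\le2B\sigma_m\quad(m\in\mathcal D,\ m>j).$$
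Then $j$ passes the selection test. So $\hat m\le j$ and $|Y_{\hat m}-Y_j|\le4^{\bar s+1}B\sigma_j\lesssim\rho_s^*$. The exceptional event contributes at most $2Lh_j^s\lesssim\rho_s^*$ to the risk. This proves (a).

### Part (b)

Apply (16) with $m=m_s^*$ and $\eta^2\le s\gamma$. By (5),
$$e^{-\eta^2D_s(m)}\ge(em)^{-s\gamma}\gtrsim(\rho_s^*)^\gamma.$$
The uniform density lies in $\mathcal H^{s'}$, so (4) follows.

Next write $m=m_s^*$ and $m'=m_{s'}^*$. We claim that $h_{m'}^{2s'+1}\lesssim h_m^{2s+1}$. If $m'\ge m$, this follows from $h_{m'}\le h_m\le3/2$. If $m'<m$, then
$$h_{m'}^{2s'+1}\le\frac{\log(em')}{I_{m'}}\le\frac{\log(e(m-1))}{I_{m-1}}<h_{m-1}^{2s+1}\le(4h_m)^{2s+1}.$$
Raising the claim to the power $s'/(2s'+1)$ gives $\rho_{s'}^*\lesssim(\rho_s^*)^\omega$. The last assertion of (b) follows from (4) with $\gamma<\omega-1$.

### Part (c)

Let $k=m(n/\log(en))$, the least positive integer with $D_s(k)\le\log(en)$. By (17), the first assertion follows once we show $k\asymp m_s^*$. We use the bound $D_s(jm)\le D_s(m)/j$ for integers $j\ge1$, which follows from (5).

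Since $D_s(2n)\le1$, we have $m_s^*\le2n$. Thus $D_s(m_s^*)\le2\log(en)$, and so $k\le2m_s^*$.

For the converse, first suppose $k\ge n^{1/(8s+4)}$. Then $D_s(k)\le(8s+4)\log(ek)$, so $m_s^*\le\lceil8s+4\rceil k$. Otherwise $z:=nh_k^{2s+1}\ge\sqrt n$. The factors defining $\lambda_{t,k}$ are nonincreasing, so $\lambda_{t,3k}\le\lambda_{t,k}^3$. Hence
$$D_s(3k)\le\frac{D_s(k)^3}{z^2}\le\frac{\log^3(en)}n\le4,$$
and $m_s^*\le12k$.

Now fix $u\in(0,1)$, so that $h_m\asymp1/m$. Then
$$\Phi_s(N)^{-1/s}\asymp\min\big\{t,\ \sqrt t\,\chi(N/t^{s+1/2})\big\},\qquad \chi(z)=\min\big\{z^{1/(2s+1)},\sqrt{\log(e+z)}\big\}.$$
Put $Z=n/t^{s+1/2}$ and $Z'=Z/\log(en)$. If $\liminf\log Z/\log\log n>1$, then $\chi(Z')\asymp\chi(Z)$, so $\rho_s^*\asymp\rho_s$.

Otherwise $Z\le(\log n)^{1+o(1)}$ along a subsequence. There $t$ is at least a positive power of $n$, so the first term in the minimum is inactive. Thus $(\rho_s/\rho_s^*)^{1/s}\asymp\chi(Z')/\chi(Z)$, and there are two cases.

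- If $Z\ge\sqrt{\log n}$, then $\chi(Z)^2\gtrsim\log\log n$, while $\chi(Z')^2=o(\log\log n)$.
- If $Z<\sqrt{\log n}$, then $\chi(Z')/\chi(Z)\le(\max\{Z,1\}/\log n)^{1/(2s+1)}\to0$.

In both cases $\rho_s^*/\rho_s\to\infty$ along the subsequence. ∎

## References

- [BL] L. D. Brown and M. G. Low. A constrained risk inequality with applications to nonparametric functional estimation. *Ann. Statist.* 24 (1996).
- [BT] C. Butucea and A. B. Tsybakov. Sharp optimality for density deconvolution with dominating bias. arXiv:math/0409471.
- [De] M.-M. Derriennic. Sur l'approximation de fonctions intégrables sur $[0,1]$ par des polynômes de Bernstein modifiés. *J. Approx. Theory* 31 (1981).
- [Do] D. L. Donoho. Statistical estimation and optimal recovery. *Ann. Statist.* 22 (1994).
- [DL] D. L. Donoho and R. C. Liu. Geometrizing rates of convergence, II and III. *Ann. Statist.* 19 (1991).
- [Hö] L. Hörmander. A new proof and a generalization of an inequality of Bohr. *Math. Scand.* 2 (1954), 33–45.
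- [LBK] J. Lee, V. Baćak and E. H. Kennedy. Learning smooth populations of parameters with trial heterogeneity. arXiv:2507.23140.
- [LK] J. Lee and E. H. Kennedy. Minimax rates for learning smooth populations of parameters. arXiv:2610.04135.
- [Le] O. V. Lepski. On a problem of adaptive estimation in Gaussian white noise. *Theory Probab. Appl.* 35 (1991).
- [Si] M. Sion. On general minimax theorems. *Pacific J. Math.* 8 (1958).
- [TKV] K. Tian, W. Kong and G. Valiant. Learning populations of parameters. *NeurIPS* (2017).
- [VKVK] R. K. Vinayak, W. Kong, G. Valiant and S. Kakade. Maximum likelihood estimation for learning populations of parameters. *ICML* (2019).
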